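# The Convergence Rate of the Unregularized Wasserstein GAN

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Wasserstein GAN in its original form, in which the discriminator ranges over all 1-Lipschitz functions and the generator is fitted to the raw empirical distribution. In dimension $D$, known guarantees for this estimator stop at the rate $n^{-1/D}$ of the empirical distribution. For smooth densities on the torus of dimension $D\ge6$, we show that it is polynomially faster, and we determine its rate up to logarithms over a range of smoothness classes. Over Lipschitz densities the rate is $n^{-3/(2D)}$, which is not minimax when $D>6$. Over a Besov ball $B^\sigma_{\infty,q}$ with $q<\infty$ and $\sigma\le2-4/D$, the rate is $n^{-(\sigma+1)/(2\sigma+D)}+n^{-(\sigma+2)/(2D)}$. For $q=\infty$ and $\sigma\le D/(D-2)$, the second term disappears and the estimator is minimax optimal. These results follow from a two-sided quadratic expansion of the Wasserstein-1 distance to an empirical distribution.

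## 1 Introduction

Let $X_1,\dots,X_n$ be IID samples from an unknown density $p$ in a smoothness class $\mathcal P$, with empirical distribution $P_n$. Given a generator class $\mathcal Q$, the Wasserstein GAN (WGAN) of [1], optimized exactly, returns

$$\hat p\in\operatorname*{argmin}_{Q\in\mathcal Q}\ \sup_{\operatorname{Lip}(\varphi)\le1}\Big(\mathbb E_{X\sim Q}\,\varphi(X)-\frac1n\sum_{i=1}^n\varphi(X_i)\Big)=\operatorname*{argmin}_{Q\in\mathcal Q}W_1(Q,P_n).\tag{$*$}$$

We ask how fast $W_1(\hat p,p)$ tends to zero, for two reasons.

1. Optimality theorems for GANs concern modifications of $(*)$. Uppal, Singh and Póczos [2], for example, first replace $P_n$ by a wavelet estimator that is already minimax optimal, and the GAN inherits its rate. This leaves open what adversarial training achieves by itself, and whether the modification is needed.

2. The usual analysis of $(*)$ is the triangle inequality: if $p\in\mathcal Q$, then $W_1(\hat p,p)\le2W_1(P_n,p)$, which is of order $n^{-1/D}$. The objective is at least of this order at every bounded density. A faster rate therefore requires information about the shape of the objective on a scale much finer than its minimum value.

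## 2 Set up and Notation

We work on $\mathbb T^D=\mathbb R^D/\mathbb Z^D$ with $D\ge6$, take $n$ large, and put $\varepsilon=n^{-1/D}$. We write $A\lesssim B$ for $A\le CB$, and $A\preceq B$ for $A\le C(\log n)^CB$. Constants depend only on $D$, the wavelet basis and the parameters of the class.

For a signed measure $h$ of total mass zero, let

$$\|h\|_W=\sup_{\operatorname{Lip}(\varphi)\le1}\langle\varphi,h\rangle,\qquad \|h\|_{-1}=\sup_{\|\nabla\varphi\|_2\le1}\langle\varphi,h\rangle .$$

Thus $W_1(P,Q)=\|P-Q\|_W\le\|P-Q\|_{-1}$.

### 2.1 Wavelets and Besov Spaces

Let $\{1\}\cup\{\psi_\lambda:\lambda\in\Lambda_j,\ j\ge0\}$ be an orthonormal basis of periodized, compactly supported wavelets of regularity greater than $\max(\sigma,2)$. Define

$$|h|_{j,r}=2^{jD/2}\Big(\frac1{|\Lambda_j|}\sum_{\lambda\in\Lambda_j}|\langle\psi_\lambda,h\rangle|^r\Big)^{1/r},\qquad \|h\|_{B^\sigma_{p_g,q_g}}=\big\|(2^{j\sigma}|h|_{j,p_g})_{j\ge0}\big\|_{\ell^{q_g}} .$$

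For $h$ of mean zero, we use the standard inequalities

$$|\langle g,h\rangle|\lesssim\sum_j|g|_{j,\infty}|h|_{j,1},\quad |h|_{j,1}\lesssim2^j\|h\|_W,\quad |g|_{j,r}\lesssim2^{-j}\|\nabla g\|_r,\quad \|h\|_{-1}\lesssim\sum_j2^{-j}|h|_{j,2}.\tag{1}$$

### 2.2 Formal Problem Statement

Fix $p_g\in[2,\infty]$, $q_g\in[1,\infty]$ and $\sigma>D/p_g$. Let

$$\mathcal P=\Big\{1+h:\ \int h=0,\ \|h\|_{B^\sigma_{p_g,q_g}}\le L\Big\},$$

where $L>0$ is small enough that all members take values in $[1/2,3/2]$. We seek the worst-case risk

$$\mathcal R_n(\mathcal P)=\sup_{p\in\mathcal P}\mathbb E\,W_1(\hat p,p)$$

of $(*)$ with $\mathcal Q=\mathcal P$. All our results hold for every measurable choice of minimizer.

With $a=\min(1,\sigma-D/p_g)$, three exponents appear:

$$\alpha_*=\frac{\sigma+1}{2\sigma+D},\qquad \alpha_0=\frac{\sigma+2}{2D},\qquad \alpha_1=\frac{D-2+aD}{D(D-2+2a)} .$$

All three exceed $1/D$. The minimax rate is $n^{-\alpha_*}$ [2, 3, 4]. Its lower bound perturbs a locally constant density at one wavelet level, and applies unchanged on the torus. Note that $\alpha_0<\alpha_*$ exactly when $D>2\sigma+4$.

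## 3 Related Work

**Rates for GANs.** Liang [3], Singh et al. [5] and Uppal et al. [2] obtain minimax rates by regularizing $P_n$. Stéphanovitch, Aamari and Levrard [6] keep $P_n$, but use tailored classes of smooth discriminators. For the full Lipschitz class, Arora et al. [7] observed that the value of the objective generalizes poorly. The available risk bounds, such as those of Schreuder, Brunel and Dalalyan [8], pass through $W_1(P_n,p)$. Parametric versions of $(*)$ are studied in [9]. We know of no published nonparametric bound for $(*)$ that is polynomially below the empirical rate.

**Suboptimality of minimum contrast estimators.** Birgé and Massart [10] showed that such estimators can miss the minimax rate on large classes. Kur, Rakhlin and Guntuboyina [11] established this for least squares on a natural convex class. Our lower bound uses the same mechanism: fitting fine noise gains more than fitting the signal.

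**Random matching.** For quadratic cost, the link between matching and the $H^{-1}$ norm was made rigorous in [12, 13]. Goldman, Koch and Trevisan [14] obtain displacement bounds for cost exponents at least 2. These arguments rely on strict convexity of the cost, which $W_1$ lacks.

We borrow the following tools:

- the Laplacian on transport cells [15];
- Feng's use, for quadratic cost, of that Laplacian together with the Efron–Stein inequality and a gradual transfer of mass between two points [16];
- Stampacchia's truncation method [17];
- the heat-flow transport map of Kim and Milman [18];
- the patching of constant-coefficient solutions, familiar from homogenization [19].

## 4 Main Results

We make three contributions.

1. We bound the risk of the WGAN from above and below (Theorems 1 and 2). It always improves on $n^{-1/D}$, but it is not minimax when $q_g<\infty$ and $D>2\sigma+4$.
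2. We give conditions under which it is minimax with no regularization of the data or the discriminator (Theorem 3). Corollary 4 lists the resulting sharp rates.
3. We prove a two-sided expansion of the objective (Theorem 5), from which the other results follow.

### 4.1 Upper and Lower Bounds

**Theorem 1 (Upper Bound).** *For every nonempty compact $\mathcal Q\subseteq\mathcal P$ and every $p\in\mathcal P$,*

$$\mathbb E\,W_1(\hat p,p)\preceq\inf_{Q\in\mathcal Q}\|Q-p\|_{-1}+n^{-\min(\alpha_*,\alpha_0,\alpha_1)} .$$

The generator class need not be convex, and may be parametrized in any way.

**Theorem 2 (Lower Bound).** *Let $q_g<\infty$, $D>2\sigma+4$ and $\mathcal Q=\mathcal P$. There are densities $p=p^{(n)}\in\mathcal P$ such that, with probability tending to one, every minimizer in $(*)$ satisfies $W_1(\hat p,p)\succeq n^{-\alpha_0}$.*

### 4.2 Minimax Optimality and Sharp Rates

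Choose $j_*$ with $2^{j_*}\asymp n^{1/(2\sigma+D)}$.

**Theorem 3 (Upper Bound without Overfitting).** *Suppose either that $q_g=\infty$ and $\mathcal Q=\mathcal P$, or that $\mathcal Q$ consists of the members of $\mathcal P$ with no wavelet level above $j_*$. Then*

$$\sup_{p\in\mathcal P}\mathbb E\,W_1(\hat p,p)\preceq n^{-\min(\alpha_*,\alpha_1)} .$$

**Corollary 4 (Sharp Rates).** *Up to powers of $\log n$, the risk $\mathcal R_n$ is as follows.*

| Class | Range | Risk of the WGAN |
|---|---|---|
| $B^\sigma_{\infty,q_g}$ with $q_g<\infty$ | $0<\sigma\le2-4/D$ | $n^{-\frac{\sigma+1}{2\sigma+D}}+n^{-\frac{\sigma+2}{2D}}$ |
| $B^\sigma_{\infty,\infty}$ | $0<\sigma\le D/(D-2)$ | $n^{-\frac{\sigma+1}{2\sigma+D}}$ |
| Densities with $\operatorname{Lip}(p)\le L$ | $L$ small and fixed | $n^{-\frac3{2D}}$ |

### 4.3 Expansion of the Objective

Write $F(Q)=\|Q-P_n\|_W$, also for signed $Q$ of total mass one.

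**Theorem 5 (Quadratic Expansion).** *Let $p$ be a density with values in $[1/2,3/2]$. Assume one of the following:*

- **(A)** *$\sup_j2^{ja}|p|_{j,\infty}\lesssim1$ for some $a\in(0,1]$, and $\eta=\varepsilon^{a(D-2)/(D-2+2a)}$;*
- **(B)** *$\|p-1\|_\infty\le\eta\le1/\log n$ and $\operatorname{Lip}(p)\le\eta/\varepsilon$.*

*Then there are an event $\mathcal G$ of probability at least $1-1/n$, a random function $f$, a random variable $\Xi\ge\eta$ with $\mathbb E[\Xi^2\mathbf 1_{\mathcal G}]\preceq\eta^2$, and a number $K\preceq1$ with the following properties. On $\mathcal G$ we have $F(p)\preceq\varepsilon$, and for all mean-zero $h\in L^2$ and all $t\in[0,1/2]$,*

$$F(p+h)-F(p)\ge\langle f,h\rangle+t\|h\|_W-K\varepsilon\big(t^2+t\|h\|_1+\Xi^2\big),\tag{2}$$

$$F(p+h)-F(p)\le\langle f,h\rangle+K\varepsilon^{-1}\|h\|_{-1}^2+K\varepsilon\big(\|h\|_2^2+\Xi^2\big),\tag{3}$$

$$|\langle f,h\rangle|\preceq\sum_j2^{-j}\min\big\{1,(\varepsilon2^j)^{D/2-1}+\eta\big\}|h|_{j,1}+\varepsilon\,\Xi\|h\|_2 .\tag{4}$$

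*In case (B), $\Xi=\eta$ and the last term of (4) is absent.*

## 5 Discussion of Results

**Why the WGAN beats the empirical distribution.** For small $h$, optimizing $t$ in (2) gives a term of order $\|h\|_W^2/\varepsilon$, up to logarithms. So the objective has curvature of order $n^{1/D}$, although $W_1$ comes from a norm. The noise that makes $F(p)$ large lives at scale $\varepsilon$, where a smooth generator can fit very little of it.

**Role of the smoothness $\sigma$.** Fitting that noise lowers the objective by about $\varepsilon^{1+\sigma}$. An error $\delta$ raises it by about $\delta^2/\varepsilon$. The two balance at $\delta=n^{-\alpha_0}$.

**Role of the index $q_g$.** This index does not enter the minimax exponents of [2], but it changes the exponent of the WGAN. When $q_g<\infty$, all levels share one budget, and the estimator gives up signal to pay for fitting noise. When $q_g=\infty$, each level has its own budget.

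**Conclusions.** The unregularized WGAN benefits from smoothness, but on natural classes it falls polynomially short of the minimax rate. Outside the ranges in Corollary 4, our bounds need not match, and we do not claim that $\alpha_1$ is sharp. Our proofs require $D\ge6$, a periodic domain and densities bounded below. As in [2], we do not address how to compute the minimizer.

## Appendix A: Geometry of Transport Cells

Let $N=n^{1/D}$. In Appendices A and B, the space is a Euclidean torus $\mathbb T=\mathbb R^D/NA\mathbb Z^D$ with $\det A=1$ and $\|A\|,\|A^{-1}\|\lesssim1$. It has volume $n$. We lift distinct points $Y_i\in\mathbb T$ periodically to $\mathbb R^D$.

Weights $w_i$ define a potential $f(x)=\min_j(|x-Y_j|+w_j)$. The cell $C_i$ is the set where $i$ attains the minimum, and $T(x)=Y_i$ on $C_i$.

Prescribe volumes $v_i\in(0,1]$ with sum $n$, all but at most two of them equal to 1. We call the cells of volume 1 *unit cells*. Ties have measure zero, so a maximizer of the concave function $\int f-\sum v_iw_i$ satisfies $|C_i|=v_i$. Positive volumes force $|w_i-w_j|<d_{ij}:=|Y_i-Y_j|$. Hence $f(Y_i)=w_i$, and

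$$1\lesssim R_Y:=\sup_x|x-Tx|\le\operatorname{osc}f\lesssim N .$$

Put $r_i=|x-Y_i|$ and $e_i=(x-Y_i)/r_i$. On the facet $\Sigma_{ij}=C_i\cap C_j$, with surface measure $dS$, put

$$\kappa=|e_i-e_j|^{-1},\qquad d\mu=\kappa^{-1}dS,\qquad \Delta g=|g_i-g_j| .$$

Define the graph Laplacian $(Hg)_i=\sum_j\int_{\Sigma_{ij}}\kappa^2(g_i-g_j)\,d\mu$.

**Lemma 6 (Cells).**

(a) *The weights are unique modulo constants, and are $C^1$ in the points and volumes. The facet $\Sigma_{ij}$ moves out of $C_i$ at speed $\kappa(\dot w_j-\dot w_i+e_i\cdot\dot Y_i-e_j\cdot\dot Y_j)$.*

(b) *$\mu(\partial C_i)\lesssim1$ and $\int_{\partial C_i}r_i\,d\mu\lesssim1$.*

(c) *On a facet between two unit cells, $\kappa\lesssim\sqrt{r_ir_j}\,R_Y^{D/(D-1)}/d_{ij}$.*

*Proof.* (a) Let $z_j=Y_j-Y_i$ and $b_j=w_j-w_i$. For a unit vector $\omega$, squaring the defining inequalities shows that $Y_i+r\omega\in C_i$ if and only if

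$$2r(\omega\cdot z_j-b_j)\le|z_j|^2-b_j^2\quad\text{for all }j\ne i.\tag{5}$$

So the reciprocal of the radial function of $C_i$ is a maximum of finitely many affine functions of $\omega$, with coefficients smooth in $(Y,w)$. These functions are distinct, because $(z,b)\mapsto(z,b)/(|z|^2-b^2)$ is an involution. Their ties are therefore null on the sphere, and $|C_i|$ is $C^1$.

Differentiating $r_i+w_i=r_j+w_j$ gives the speed. In particular, the derivative of the volumes in $w$ is $-H$. Every nonempty proper union of cells has positive perimeter, so $\ker H$ consists of the constants. Concavity and the implicit function theorem give the remaining claims.

(b) The outer normal component of $e_i$ on $\Sigma_{ij}$ is $|e_i-e_j|/2$. The divergence theorem, applied to $e_i$ and to $r_ie_i$, gives

$$\mu(\partial C_i)=2(D-1)\int_{C_i}r_i^{-1}\lesssim1,\qquad \int_{\partial C_i}r_i\,d\mu=2D|C_i| .$$

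(c) Say $w_i-w_j=\theta d_{ij}$ with $\theta\in[0,1)$. By (5), points of $C_i$ satisfy $1+\omega\cdot z_j/d_{ij}\le(1-\theta)(1+d_{ij}/r)$. Since $d_{ij}\le2R_Y$, integration in polar coordinates gives

$$1=|C_i|\lesssim(1-\theta)^{(D-1)/2}R_Y^D .$$

Now use the identity $r_ir_j|e_i-e_j|^2=d_{ij}^2(1-\theta^2)$ on $\Sigma_{ij}$. ∎

Set $q=2D/(D+2)$, with conjugate exponent $q'=2D/(D-2)$.

**Lemma 7 (Green's Function).** *Let $Hg=b$ with $\|b\|_1\lesssim1$. Normalize $g$ so that $\sum g_i\mathbf 1_{C_i}$ has median zero. For every $t>0$:*

(a) *the facets with $\max(|g_i|,|g_j|)\le2t$ carry energy $\int\kappa^2(\Delta g)^2d\mu\lesssim t$;*

(b) *at most $Ct^{-D/(D-2)}$ unit cells have $|g_i|>t$. In particular, $|g_i|\lesssim1$ on unit cells.*

*Moreover:*

(c) *if all cells are unit cells and $\|b\|_\infty\lesssim\rho^{-D}$ with $\rho\gtrsim1$, then $\|\kappa\Delta g\|_{L^q(\mu)}\lesssim\rho^{2-D/2}$.*

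*Proof.* (a) Test the equation against the truncation of $g$ to $[-2t,2t]$.

(b) Let $v(t)$ count the unit cells with $g_i>t$, and let $u=\min((g-t)_+,t)$. Testing against $u$ shows that its energy is $O(t)$. If $v(2t)\ge1$, at most $3v(t)$ cells have $u_i>0$. The isoperimetric inequality, the coarea formula, Cauchy–Schwarz and Lemma 6(b) give

$$t\,v(2t)^{1-1/D}\lesssim\int\kappa\,\Delta u\,d\mu\lesssim\big(t\,v(t)\big)^{1/2}.$$

Thus the finite number $M=\sup_tt^{D/(D-2)}v(t)$ satisfies $M\lesssim M^{D/(2D-2)}$, so $M\lesssim1$. The same argument applies to $-g$.

(c) By symmetry of $H$, $g_i-g_j=\langle b,H^{-1}(\delta_i-\delta_j)\rangle$. By (b), the $k$-th largest absolute entry of the normalized vector $H^{-1}(\delta_i-\delta_j)$ is $O(k^{2/D-1})$. Hence $\|g\|_\infty\lesssim\rho^{2-D}$.

Group the facets according to $\max(|g_i|,|g_j|)\in(t,2t]$, with $t$ dyadic. Each group has energy $O(t)$ and $\mu$-measure $O(t^{-D/(D-2)})$. By Hölder's inequality,

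$$\int(\kappa\Delta g)^qd\mu\lesssim\sum_{t\lesssim\rho^{2-D}}t^{\frac q2-\frac D{D-2}(1-\frac q2)}=\sum_{t\lesssim\rho^{2-D}}t^{\frac{D(D-4)}{D^2-4}}\lesssim\rho^{q(2-D/2)}.\qquad∎$$

**Lemma 8 (Margin).** *For arbitrary weights, suppose $C_i\subseteq B(Y_i,R)$ and $0<d_{ij}\le2R$, where $R\preceq1$. Let $\gamma_j=r_j+w_j-f\ge0$. For $\tau>0$ and measurable $B\subseteq C_i$,*

$$\int_{C_i}(\tau-\gamma_j)_+\preceq\frac{\tau^2}{d_{ij}},\qquad \int_B\gamma_j\succeq d_{ij}|B|^2 .$$

*Proof.* On $C_i$, $\gamma_j=r_j-r_i+w_j-w_i$. Fix $r_i=r$ and write $r_j^2=r^2+d_{ij}^2-2rd_{ij}\cos\vartheta$. The condition $0\le\gamma_j\le\tau$ confines $\cos\vartheta$ to an interval of length $O(R\tau/(rd_{ij}))$. On the sphere, $\cos\vartheta$ has bounded density. Hence

$$|C_i\cap\{\gamma_j\le\tau\}|\lesssim R^D\tau/d_{ij},$$

which implies both claims. ∎

Let $\nu$ be Lebesgue measure plus $\sum_i\delta_{Y_i}$.

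**Lemma 9 (Local Poincaré Inequality).** *Suppose all cells are unit cells and $R_Y\le R\preceq1$. If $\operatorname{Lip}(g)\lesssim1$ and $\delta\ge0$, then for every $z$,*

$$\iint_{B(z,2R)^2}(g(x)-g(y))^2\,d\nu\,d\nu\preceq\delta^2+\int_{B(z,4R)}(|g-g\circ T|-\delta)_+ .$$

*Proof.* Let $B=B(z,4R)$. It meets $\preceq1$ cells. Take $Y_i,Y_j\in B(z,3R)$ with $g(Y_i)<g(Y_j)$. Between these two values there is an open interval of length $3s\succeq g(Y_j)-g(Y_i)$ that contains no value of $g\circ T$ on $B$. Let $I$ be its middle third.

If half of $C_i$ has $g\ge\inf I$, or half of $C_j$ has $g\le\sup I$, then $|g-g\circ T|\ge s$ on a set of volume at least $1/2$. Otherwise, every level in $I$ separates two subsets of $B$ of volume at least $1/2$. Relative isoperimetry and coarea then give $|B\cap\{g\in I\}|\gtrsim s$.

Since $s\preceq1$, in both cases $|g-g\circ T|\ge s$ on a subset of $B$ of volume $\succeq s$. So either $s\le2\delta$, or the integral on the right is $\succeq s^2$.

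This controls differences between sample points. For other points, compare $g(x)$ with $g(Tx)$ and use $|g-g\circ T|^2\preceq\delta^2+(|g-g\circ T|-\delta)_+$. ∎

## Appendix B: Estimates for a Uniform Sample

Now let $Y_1,\dots,Y_n$ be IID uniform on $\mathbb T$, with unit cells, and normalize $\int f=0$.

**Proposition 10 (Size of the Potential).** *Let $m\ge\log n$ and $1\lesssim\rho\lesssim N$. Let $\psi$ be deterministic, with $\|\psi\|_1\lesssim1$ and $\|\psi\|_\infty\lesssim\rho^{-D}$. Then*

$$\big\|\sup|f|\big\|_{L^m(\mathbb P)}\lesssim m^C,\qquad \Big\|\int f\psi\Big\|_{L^m(\mathbb P)}\lesssim m^C\rho^{2-D/2}.$$

*Proof.* Let $G(Y)=\int f\psi$. We may assume $\int\psi=0$. Translation invariance gives $\mathbb EG=0$.

*Step 1: the gradient.* Let $b_i=\int_{C_i}\psi$ and $Hg=b$. By Lemma 6(a), keeping the volumes fixed means that

$$(H\dot w)_i=\sum_j\int_{\Sigma_{ij}}\kappa^2(e_i\cdot\dot Y_i-e_j\cdot\dot Y_j)\,d\mu .$$

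Therefore

$$\nabla_iG=\sum_j\int_{\Sigma_{ij}}\kappa^2(g_i-g_j)e_i\,d\mu-\int_{C_i}e_i\psi .$$

Let $d_i=\min_{j\ne i}d_{ij}$. Lemma 6(c) and the bound $\int_{\partial C_i}r_i\,d\mu\lesssim1$ give

$$\|\kappa\|_{L^{q'}(\partial C_i,\mu)}\lesssim R_Y^\beta/d_i,\qquad \beta=\frac32+\frac1D+\frac1{D-1}.$$

Put $U_i=\|\kappa\Delta g\|_{L^q(\partial C_i,\mu)}+\int_{C_i}|\psi|$. By Hölder's inequality and Lemma 7(c),

$$|\nabla_iG|\lesssim R_Y^\beta(1+1/d_i)\,U_i,\qquad \sum_iU_i^q\lesssim\rho^{q(2-D/2)}.\tag{6}$$

The function $G$ is $O(N)$, and is locally Lipschitz off the set where two points coincide. That set has codimension $D$. So (6) shows that $G\in H^1(\mathbb T^n)$, with $\mathbb E|\nabla G|^2\le n^C$.

*Step 2: nearby points share the gradient.* Let $P_\tau$ be the heat semigroup on $\mathbb T^n$. Fix a configuration $y$, and let $Y=y+\sqrt\tau\xi$ with $\xi$ standard Gaussian. Norms in this step are taken over $\xi$. Put $a_i=|\nabla_iP_\tau G(y)|\le\mathbb E|\nabla_iG(Y)|$.

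Suppose $|y_i-y_k|\le\sqrt\tau$. Exchanging the starting points $y_i$ and $y_k$ shifts $\xi$ by a vector of length at most $\sqrt2$. Since $G$ is symmetric,

$$\mathbb E|\nabla_iG(Y)|=\mathbb E\big[\mathcal L\,|\nabla_kG(Y)|\big]$$

for a Gaussian likelihood ratio $\mathcal L$ with $\|\mathcal L\|_{24}\lesssim1$. As $q\ge3/2$, Hölder's inequality gives

$$a_i\lesssim J\|U_k\|_q,\qquad J=\|R_Y^\beta\|_{24}\,\max_k\|1+1/d_k\|_4 .$$

Let $n_\tau=\min_i\#\{k\le n:|y_i-y_k|\le\sqrt\tau\}$. Averaging over $k$ gives $\max_ia_i^q\lesssim J^q\rho^{q(2-D/2)}/n_\tau$. Taking $k=i$ gives $\sum_ia_i^q\lesssim J^q\rho^{q(2-D/2)}$. Since $(2-q)/q=2/D$,

$$\sum_ia_i^2\lesssim J^2\rho^{4-D}n_\tau^{-2/D}.$$

Let $M$ be the largest number of points of $y$ in a unit ball, and let $r_0$ be the larger of 1 and the covering radius of $y$. Then $n_\tau^{-2/D}\lesssim r_0^2/(1+\min(\tau,N^2))$. Summing the Gaussian densities of $Y_j-Y_k$ over $j$, and using $D>4$, gives $\mathbb E\,d_k^{-4}\lesssim M(1+\tau^{-2})$. Hence

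$$|\nabla P_\tau G(y)|^2\lesssim\rho^{4-D}\,\|R_Y^\beta\|_{24}^2\,M^{1/2}r_0^2\,(\tau^{-1}+N^{-2}).\tag{7}$$

*Step 3: moments.* For a uniform configuration, binomial tail bounds give $\|M\|_{L^m}+\|r_0\|_{L^m}\lesssim m$.

Let $B_t$ be stationary Brownian motion on $\mathbb T^n$. Put $\tau_1=m^2N^2$ and $\tau_0=e^{-m^3}$. The martingale $P_{\tau_1-t}G(B_t)$, for $0\le t\le\tau_1$, ends at a copy of $G$.

By mixing, its initial value is $O(Nne^{-cm^2})$. Its increment over the last $\tau_0$ units of time is $O(N)$ and has second moment at most $\tau_0n^C$. Both are $O(1/n)$ in $L^m$.

To the remaining increment, apply the Burkholder–Davis–Gundy inequality, (7) and conditional Jensen. Since $\int_{\tau_0}^{\tau_1}(\tau^{-1}+N^{-2})\,d\tau\lesssim m^3$, we obtain

$$\|G\|_{L^m}\lesssim m^C\rho^{2-D/2}\,r(Cm)^\beta,\qquad r(m):=\big\|\sup|f|\big\|_{L^m}.\tag{8}$$

*Step 4: iteration.* The function $f$ is 1-Lipschitz. So $\sup|f|$ is at most $C\rho$ plus the largest absolute average of $f$ over $O(n)$ fixed balls of radius $\rho$. By (8) and $m\ge\log n$,

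$$r(m)\lesssim\rho+m^C\rho^{2-D/2}r(Cm)^\beta .$$

Because $D\ge6$, we have $\theta:=\beta/(D/2-1)<1$. Taking $\rho=r(Cm)^\theta$ gives $r(m)\lesssim m^Cr(Cm)^\theta$. Iterate this, using $r\lesssim N$ and $\sum_kk\theta^k<\infty$, to get $r(m)\lesssim m^{C'}$. Substituting in (8) completes the proof. ∎

**Lemma 11 (Fluctuations of the Transport Map).** *Let $n^c\le\ell\lesssim N$. Let $\Phi(x,y)$ be deterministic, $O(1)$, and $O(1/\ell)$-Lipschitz in $y$. Suppose it vanishes unless $y$ lies in a fixed ball of radius $O(\ell)$. Then $\operatorname{Var}\int\Phi(x,Tx)\,dx\preceq\ell^D$.*

*Proof.* Center the ball at the origin, and let $\Theta(z)=\int\Phi(x-z,Tx-z)\,dx$. The law of $\Theta(z)$ does not depend on $z$. Let $\Theta'$ be the same function after replacing $Y_1$ by an independent copy $Y_1'$. The Efron–Stein inequality, averaged over $z$, bounds the variance by $\frac12\mathbb E\|\Theta-\Theta'\|_{L^2(dz)}^2$. By Proposition 10, we may assume $\sup|f|\preceq1$, at a negligible cost.

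Give $Y_1$ volume $1-s$ and $Y_1'$ volume $s$. The cells are continuous up to $s=0$ and $s=1$, by compactness of Lipschitz potentials and uniqueness. The derivative $g=\dot w$ solves $Hg=\delta_1-\delta_{1'}$. By Lemma 7(b), the weights of unit cells change by $O(1)$ along the path, modulo a common constant. Every location is within distance $\preceq1$ of the point of a unit cell. So $\operatorname{osc}f\preceq1$ and $R_Y\preceq1$ along the whole path.

By Lemma 6(a),

$$|\dot\Theta(z)|\lesssim\ell^{-1}\int_{B(z,C\ell)}\kappa^2d_{ij}\,\Delta g\,d\mu .$$

We bound the $L^2(dz)$ norm of three contributions.

- *Facets of the two exceptional cells.* By the maximum principle, $g$ attains its maximum and minimum at these cells. So their facets carry $\int\kappa^2\Delta g\,d\mu\le2$. They contribute $\preceq\ell^{D/2-1}$.
- *Other facets with $\max(|g_i|,|g_j|)>\ell^{2-D}$.* On facets between unit cells, $\kappa d_{ij}\preceq1$ by Lemma 6(c). By Lemma 7 and Cauchy–Schwarz, the dyadic group at level $t$ carries $\int\kappa\Delta g\,d\mu\lesssim t^{-1/(D-2)}$. The total is $O(\ell)$, so the contribution is $\preceq\ell^{D/2}$.
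- *The remaining facets.* They have energy $O(\ell^{2-D})$, and $\mu(B(z,C\ell))\lesssim\ell^D$. By Cauchy–Schwarz, they contribute $\preceq\ell^{-1}\ell^D\ell^{1-D/2}=\ell^{D/2}$.

Integrating in $s$ gives $\|\Theta-\Theta'\|_{L^2(dz)}\preceq\ell^{D/2}$. ∎

## Appendix C: Proof of Theorem 5

We change coordinates to make the sample uniform, which makes the metric vary slowly. We then patch together solutions for constant metrics. Steps 1–6 treat case (A), and Step 7 treats case (B).

### Step 1: Change of coordinates

Let $p_t=e^{t\Delta}p$ and $V_t=-\nabla\log p_t$. Since $\partial_tp_t+\operatorname{div}(p_tV_t)=0$, the flow of $V_t$ over $(0,\infty)$ carries $p$ to the uniform density. Standard heat kernel bounds give

$$\|\nabla V_t\|_\infty\lesssim t^{a/2-1},\qquad \|\nabla^2V_t\|_\infty\lesssim t^{(a-3)/2}\qquad(t\le1),$$

with exponential decay for $t\ge1$. By Grönwall's inequality, the flow map $\Psi$ is a uniformly bi-Lipschitz $C^1$ diffeomorphism. Its derivative has modulus of continuity at most a constant times

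$$r+\int_0^1\min\big(t^{a/2-1},\,rt^{(a-3)/2}\big)\,dt\lesssim r^a\log(e/r).$$

On $\mathbb R^D/N\mathbb Z^D$, set

$$Y_i=N\Psi(X_i),\qquad S(x)=N\Psi^{-1}(x/N),\qquad c(x,y)=\operatorname{dist}(Sx,Sy).$$

The $Y_i$ are IID uniform. Let $Z=dx-\sum_i\delta_{Y_i}$, and let $h^\sharp$ be $n$ times the image of $h$ under $N\Psi$. Then

$$nN\,F(p+h)=\sup_\varphi\langle\varphi,Z+h^\sharp\rangle,\tag{9}$$

where $\varphi$ ranges over functions that are 1-Lipschitz for $c$. Also $\|h^\sharp\|_2^2\asymp n\|h\|_2^2$ and $\|h^\sharp\|_{-1}^2\asymp nN^2\|h\|_{-1}^2$.

Choose $\ell\asymp N^{2a/(D-2+2a)}$ with $N/\ell$ an integer, so that $(\ell/N)^a\asymp\ell^{1-D/2}\asymp\eta$. Take a smooth partition of unity $(\chi_k)$ on the grid of spacing $\ell$, with supports of diameter $O(\ell)$ and $|\nabla\chi_k|\lesssim1/\ell$. Write $k\sim l$ when the supports are within distance $\ell$. Let $B_k$ be a cube of side $C\ell$ containing the supports of all neighbors of $k$, with room to spare. We enlarge these cubes by constant factors when needed.

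Let $c_k(x,y)=|\nabla S(\ell k)(x-y)|$. After a linear change of variables and a bounded rescaling, Appendices A and B apply to $c_k$. Denote its potential, map and cells for the sample $Y$ by $f_k$, $T_k$ and $C_i^k$. Put

$$\gamma_k(x,y)=c_k(x,y)+f_k(y)-f_k(x)\ge0,$$

which vanishes at $y=T_kx$. On $B_k$, the difference $c-c_k$ has Lipschitz constant $\preceq\eta$ in $y$. For $k\sim l$, the same holds everywhere for $c_k-c_l$.

By Proposition 10, the event $\mathcal G_0=\{\max_k\sup|f_k|\le(\log n)^C\}$ has probability at least $1-n^{-2}$. It is invariant under translations and under $Y\mapsto-Y$. We work on $\mathcal G_0$, and expectations in Steps 2–4 are conditional on it.

Fix $R\preceq1$ large enough that $R/10$ bounds all displacements. Every ball of radius $R$ then contains at least one sample point, and $\preceq1$ of them. Define

$$[g]^2=\iint_{|x-y|\le R}(g(x)-g(y))^2\,d\nu\,d\nu,$$

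and let $[g]_B^2$ restrict $x$ to $B$. Let $\hat g$ be a mollification of $g$ at unit scale, and let $(g)_k$ be the Lebesgue mean of $g$ on $B_k$. The usual Poincaré inequality, applied to $\hat g$, gives

$$\|\nabla\hat g\|_2+\|g-\hat g\|_2\lesssim[g],\qquad \int_{B_k}|g-(g)_k|^2d\nu\preceq\ell^2[g]_{2B_k}^2.\tag{10}$$

### Step 2: Neighboring solutions are close

For $k\sim l$, let $u_{kl}=f_k-f_l$ and $b_{ij}=|C_i^k\cap C_j^l|$. Put

$$e=\int\big(\gamma_k(x,T_lx)+\gamma_l(x,T_kx)\big)\,dx .$$

The two maps have the same image measure, so

$$e=\int\big[(c_k-c_l)(x,T_lx)-(c_k-c_l)(x,T_kx)\big]dx\preceq\eta\sum_{i,j}b_{ij}d_{ij}.$$

Lemma 8 gives $\sum b_{ij}^2d_{ij}\preceq e$. The sums have $\preceq n$ nonzero terms, so Cauchy–Schwarz gives $\sum b_{ij}d_{ij}\preceq\sqrt{ne}$. Hence

$$e+\sum b_{ij}^2d_{ij}+[u_{kl}]^2\preceq n\eta^2,\qquad \int|T_k-T_l|\preceq n\eta .\tag{11}$$

The bound on $[u_{kl}]$ follows from Lemma 9, since $|u_{kl}-u_{kl}\circ T_k|\le\gamma_l(x,T_kx)+\delta$ with $\delta\preceq\eta$.

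By translation invariance, the part of each quantity in the first bound of (11) that comes from $B_k$ has expectation $\preceq\ell^D\eta^2$. Proposition 10 gives $\mathbb E\,(u_{kl})_k^2\preceq\ell^{4-D}$. With (10), this yields $\mathbb E\int_{B_k}u_{kl}^2\,d\nu\preceq\ell^{D+2}\eta^2$.

We need three more error terms.

- Let $\zeta$ count the pairs with $0<d_{ij}<1/\ell$. Then $\mathbb E\zeta\lesssim n\ell^{-D}$.
- Let $\Theta_{kl}=\int(\chi_k(x)-\chi_k(T_kx))\chi_l(T_kx)\,dx$. By Lemma 11, $\operatorname{Var}\Theta_{kl}\preceq\ell^D$.
- Let $z_k=\langle\chi_k,Z\rangle$ and $\|z\|_*=\sup\{\sum s_kz_k:\sum_{k\sim l}(s_k-s_l)^2\le1\}$. We have $\sum z_k=0$ and $\mathbb E(\sum s_kz_k)^2\lesssim\ell^D\sum s_k^2$. Fourier expansion on the grid gives $\mathbb E\|z\|_*^2\lesssim n$, since $D>2$.

Define $\Xi$ by

$$\begin{aligned}n\Xi^2={}&n\eta^2+\zeta+\ell^{2-D}\Big(\|z\|_*^2+\sum_{k\sim l}(\Theta_{kl}-\mathbb E\Theta_{kl})^2\Big)\\&+\sum_{k\sim l}\Big(\int_{B_k}\gamma_l(x,T_kx)\,dx+\sum_{Y_i\in B_k}\sum_jb_{ij}^2d_{ij}+[u_{kl}]_{B_k}^2+\ell^{-2}\int_{B_k}u_{kl}^2\,d\nu\Big).\end{aligned}$$

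The preceding bounds give $\mathbb E\,\Xi^2\preceq\eta^2$.

### Step 3: A patched potential and a patched plan

Set

$$\bar f=\sum_k\chi_kf_k,\qquad \tilde f(x)=\min_j\big(c(x,Y_j)+\bar f(Y_j)\big).$$

The function $\tilde f$ is 1-Lipschitz for $c$, and $\tilde f(Y_j)\le\bar f(Y_j)$. Since $|\bar f|\preceq1$, we may take $R$ large enough that only points within $R/2$ of $x$ matter in the minimum. All minima and maxima below are over these points.

For $\varphi$ that is 1-Lipschitz for $c$, define its *defect*

$$\mathcal D(\varphi)=\sum_k\int\chi_k(x)\big[c(x,T_kx)+\varphi(T_kx)-\varphi(x)\big]dx .$$

The integrands are nonnegative. We claim that

$$\mathcal D(\tilde f)+\|\tilde f-\bar f\|_2^2\preceq n\Xi^2.\tag{12}$$

Write

$$c(x,y)+\bar f(y)-\bar f(x)=\sum_k\chi_k(x)\gamma_k(x,y)+E(x,y),\tag{13}$$

where

$$E(x,y)=\sum_l\chi_l(x)(c-c_l)(x,y)+\sum_l(\chi_l(y)-\chi_l(x))f_l(y).$$

A minimum of averages is at least the average of the minima. Thus

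$$\tilde f(x)-\bar f(x)\ge\sum_k\chi_k(x)\min_j\big[\gamma_k(x,Y_j)+E(x,Y_j)\big].$$

Together with (13), this gives

$$\mathcal D(\tilde f)\le\sum_{k,l}\int\chi_k\chi_l\,\gamma_l(x,T_kx)+\sum_k\int\chi_k\max_j\big[E(x,T_kx)-E(x,Y_j)-\gamma_k(x,Y_j)\big].$$

The first sum is at most $n\Xi^2$.

For the second, take $x\in\operatorname{supp}\chi_k$. Since $\sum_l\chi_l=1$, we may replace $f_l$ by $-u_{kl}$ in $E$. Hence

$$|E(x,Y_i)-E(x,Y_j)|\preceq d_{ij}\Big(\eta+\ell^{-1}\sum_{l\sim k}|u_{kl}(Y_i)|\Big)+\ell^{-1}\sum_{l\sim k}|u_{kl}(Y_i)-u_{kl}(Y_j)| .$$

Bound the maximum by a sum of positive parts, and integrate over $C_i^k$. By Lemma 8, a pair with $d_{ij}\ge1/\ell$ contributes

$$\preceq\eta^2+\sum_{l\sim k}\Big(\ell^{-2}u_{kl}(Y_i)^2+\ell^{-1}\big(u_{kl}(Y_i)-u_{kl}(Y_j)\big)^2\Big).$$

A pair with $d_{ij}<1/\ell$ contributes $\preceq1$. The total is $\preceq n\Xi^2$.

Finally, (13) gives, on $\operatorname{supp}\chi_k$,

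$$|\tilde f-\bar f|(x)\preceq\eta+\sum_{l\sim k}\Big(\gamma_l(x,T_kx)+\ell^{-1}\max_j|u_{kl}(Y_j)|\Big).$$

Square and integrate, using $\gamma_l^2\preceq\gamma_l$. This proves (12).

### Step 4: The patched plan has nearly the right marginal

The patched plan sends $x$ to $T_kx$ with probability $\chi_k(x)$. The error in its second marginal is the functional

$$\mathcal M(g)=\sum_k\int\chi_k(x)g(T_kx)\,dx-\sum_ig(Y_i)=\sum_k\int\big(\chi_k(x)-\chi_k(T_kx)\big)g(T_kx)\,dx .$$

We claim that, simultaneously for all Lipschitz $g$,

$$|\mathcal M(g)|\preceq\sqrt n\,\Xi\,[g].\tag{14}$$

Let $s_l=(g)_l$ and $\bar g=\sum s_l\chi_l$, so that $g=\bar g+\sum_l\chi_l(g-s_l)$. By (10),

$$\sum_{k\sim l}(s_k-s_l)^2\preceq\ell^{2-D}[g]^2.\tag{15}$$

*The local terms.* Put $\Phi_{kl}(x,y)=(\chi_k(x)-\chi_k(y))\chi_l(y)(g(y)-s_l)$. Since $\sum_k\Phi_{kl}=0$,

$$\mathcal M\big(\chi_l(g-s_l)\big)=\sum_{k\sim l}\int\big[\Phi_{kl}(x,T_kx)-\Phi_{kl}(x,T_lx)\big]dx .$$

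The $k$-th integral is, in absolute value,

$$\preceq\ell^{-1}\sum_{Y_i\in B_l}\sum_{j\ne i}b_{ij}\Big(d_{ij}|g(Y_i)-s_l|+|g(Y_i)-g(Y_j)|\Big).$$

For the first term, use Cauchy–Schwarz and (10). For the second, use $b_{ij}\le\sqrt\ell\,b_{ij}\sqrt{d_{ij}}+\mathbf 1\{d_{ij}<1/\ell\}$ and then Cauchy–Schwarz. Summing over $l$ gives $|\mathcal M(g-\bar g)|\preceq\sqrt n\,\Xi[g]$.

*The fluctuating part of $\mathcal M(\bar g)=\sum_{k,l}s_l\Theta_{kl}$.* We have $\sum_l\Theta_{kl}=z_k$ and $\mathbb Ez_k=0$. So

$$\sum_{k,l}s_l(\Theta_{kl}-\mathbb E\Theta_{kl})=\sum_{k\sim l}(s_l-s_k)(\Theta_{kl}-\mathbb E\Theta_{kl})+\sum_ks_kz_k .$$

By (15), its absolute value is $\preceq\sqrt n\,\Xi[g]$.

*The mean part.* The law $\varrho_k$ of $x-T_kx$ does not depend on $x$, and it is symmetric by reflection invariance. For any numbers $s_l$, symmetrizing gives

$$\sum_{k,l}s_l\,\mathbb E\Theta_{kl}=-\frac12\sum_k\iint\big(\chi_k(x)-\chi_k(x-v)\big)\big(\bar g(x)-\bar g(x-v)\big)\,\varrho_k(dv)\,dx .$$

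The integrands sum to zero over $k$. So at each $x$ we may replace $\varrho_k$ by $\varrho_k-\varrho_l$, for one $l$ with $\chi_l(x)>0$. By (11), $W_1(\varrho_k,\varrho_l)\preceq\eta$. On $|v|\le R$, the integrand has Lipschitz constant $\preceq\ell^{-1}\sup_{B(x,R)}|\nabla\bar g|$ in $v$. By Cauchy–Schwarz and (15), the mean part is $\preceq\eta\sqrt n\,[g]$ in absolute value. This proves (14).

### Step 5: The two expansions

Let $\varphi$ be 1-Lipschitz for $c$, and let $g=\varphi-\tilde f$. By the definitions,

$$\langle\varphi,Z\rangle-\langle\tilde f,Z\rangle=\mathcal D(\tilde f)-\mathcal D(\varphi)+\mathcal M(g).$$

The quantity $|g(x)-g(T_kx)|$ is at most the sum of the two bracketed defects at $(x,T_kx)$. On each ball of radius $4R$, some $\chi_k$ is bounded below. Lemma 9 with $\delta=0$ therefore gives $[g]^2\preceq\mathcal D(\varphi)+\mathcal D(\tilde f)$.

Combining this with (12), (14) and Young's inequality, we find $K\preceq1$ such that

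$$\langle\varphi,Z\rangle\le\langle\tilde f,Z\rangle+Kn\Xi^2-[\varphi-\tilde f]^2/K .\tag{16}$$

We enlarge $K$ as needed below. Define the function in the theorem by $f(x)=\varepsilon\tilde f(N\Psi(x))$.

By (10), $\langle g,h^\sharp\rangle\lesssim[g](\|h^\sharp\|_{-1}+\|h^\sharp\|_2)$. Insert this and (16) in (9), maximize over $[g]$, and use $\langle\tilde f,Z\rangle\le nNF(p)$. The result is (3).

For (2), let $g$ now be 1-Lipschitz for $c$, with $\langle g,h^\sharp\rangle=nN\|h\|_W$. For $|t|\le1/2$, put

$$\varphi_t(x)=\min_j\big[c(x,Y_j)+\tilde f(Y_j)+tg(Y_j)\big].$$

Then $\varphi_t$ is 1-Lipschitz for $c$, and $\varphi_0=\tilde f$. The minimizers lie within distance $\preceq1$ of $x$, so $|\varphi_t-\tilde f-tg|\preceq|t|$.

If $i$ is the minimizer at $x$ for $t=0$, then

$$\varphi_{\pm t}(x)\ge\tilde f(x)\pm tg(Y_i)-\max_j\Big(|t|\,c(Y_i,Y_j)-\big[c(x,Y_j)+\tilde f(Y_j)-\tilde f(x)\big]\Big)_+ .$$

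By Lemma 8, applied in the Euclidean coordinates $Sx$, the last term has integral $\preceq nt^2$. Also $\varphi_{\pm t}(Y_j)\le\tilde f(Y_j)\pm tg(Y_j)$. Hence

$$\langle\varphi_t,Z\rangle+\langle\varphi_{-t},Z\rangle\ge2\langle\tilde f,Z\rangle-Knt^2 .$$

Now $\langle\varphi_{-t},Z\rangle\le nNF(p)\le\langle\tilde f,Z\rangle+Kn\Xi^2$, by (9) and (16). It follows that

$$\langle\varphi_t,Z\rangle\ge nNF(p)-Kn(t^2+2\Xi^2).$$

Using $\varphi_t$ as a test function in (9) gives (2). Using any one $T_k$ as a transport map gives $F(p)\preceq\varepsilon$.

### Step 6: The linear term

Let $\rho=2^{-j}N\ge1$ and $\lambda\in\Lambda_j$. The image $\psi$ of the measure $2^{jD/2}\psi_\lambda\,dx$ under $N\Psi$ has $\|\psi\|_1\lesssim1$, $\|\psi\|_\infty\lesssim\rho^{-D}$, and support of diameter $O(\rho)$.

Apply Proposition 10 to each $\int f_k\chi_k\psi$.

- If $\rho\le\ell$, there are $O(1)$ terms, each of size $\preceq\rho^{2-D/2}$.
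- If $\rho>\ell$, there are $O((\rho/\ell)^D)$ terms, each of size $\preceq(\ell/\rho)^D\ell^{2-D/2}$.

By a union bound, on an event $\mathcal G\subseteq\mathcal G_0$ of the required probability,

$$\Big|\int\bar f\psi\Big|\preceq\rho\,(\rho^{1-D/2}+\eta)$$

for all these wavelets. At every level we also have $|\int\bar f\psi|\lesssim\rho$, because $\operatorname{Lip}(\bar f)\lesssim1$. Together with (1) and (12), this proves (4).

### Step 7: Case (B)

Here $\|\nabla V_t\|_\infty\lesssim\eta\,t^{-1/2}\min(\varepsilon^{-1},t^{-1/2})$ for $t\le1$, so $\|\nabla S-I\|_\infty\lesssim\eta\log n$. Use a single patch, with $\chi_1\equiv1$ and $c_1$ Euclidean.

Then $\mathcal M=0$, and $E=c-c_1$ has Lipschitz constant $\preceq\eta$ in $y$. Step 3 gives $\mathcal D(\tilde f)\preceq n\eta^2$ and $\|\tilde f-f_1\|_\infty\preceq\eta$. Step 5 applies with $\Xi=\eta$. In Step 6, the uniform bound on $\tilde f-f_1$ gives the coefficient estimate for $\tilde f$ itself, so the last term of (4) is not needed. ∎

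## Appendix D: Proof of the Upper Bounds

Every $p\in\mathcal P$ satisfies (A), and $\varepsilon\eta=n^{-\alpha_1}\ge\varepsilon^{1+a}$. Put $r_*=n^{-\alpha_*}$.

**Lemma 12.** *On $\mathcal G$, any $Q,Q_0\in\mathcal P$ with $F(Q)\le F(Q_0)$ satisfy*

$$\|Q-p\|_W\preceq\|Q_0-p\|_{-1}+r_*+\varepsilon\Xi+n^{-\alpha_0}.$$

*The last term can be omitted if $Q-Q_0$ has no level above $j_*$.*

*Proof.* Let $\delta=\|Q-p\|_W$ and $\gamma=\|Q_0-p\|_{-1}$. The triangle inequality gives $\delta\le2F(p)+\gamma$. We may therefore assume $\max(\gamma,\varepsilon^{1+a})\le\delta\preceq\varepsilon$.

By (1), any difference $h$ of two of $Q,Q_0,p$ satisfies

$$\|h\|_2^2\lesssim\sum_j\min(2^j\delta,2^{-ja})\,2^{-ja}\preceq\delta^{2a/(1+a)} .$$

Apply (3) to $Q_0$. Apply (2) to $Q$ with $t=\delta/(K'\varepsilon)$, for a sufficiently large $K'\preceq1$. This gives

$$\delta^2\preceq\varepsilon|\langle f,Q-Q_0\rangle|+\gamma^2+\varepsilon^2\Xi^2+\varepsilon^2\delta^{2a/(1+a)} .$$

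Now use (4), with $|Q-Q_0|_{j,1}\lesssim\min(2^j\delta,2^{-j\sigma})$. Its last term is absorbed by the terms already displayed. Since $(\varepsilon2^{j_*})^{D/2-1}\asymp r_*/\varepsilon$, the sum in (4) splits as follows.

- The terms containing $\eta$ contribute $\preceq\eta\delta$.
- The other terms with $j\le j_*$ contribute $\lesssim\delta r_*/\varepsilon$.
- For $2^{j_*}<2^j\le1/\varepsilon$, the terms $(\varepsilon2^j)^{D/2-1}2^{-j(\sigma+1)}$ are monotone in $j$. Beyond this range, the sum is a geometric tail. These levels contribute $\preceq r_*^2/\varepsilon+\varepsilon^{1+\sigma}$, and nothing if $Q-Q_0$ has no such levels.

Thus

$$\delta^2\preceq\delta(r_*+\varepsilon\eta)+r_*^2+\varepsilon^{2+\sigma}+\gamma^2+\varepsilon^2\Xi^2+\varepsilon^2\delta^{2a/(1+a)} .$$

Solving for $\delta$ proves the lemma. The last term contributes only $\varepsilon^{1+a}\le\varepsilon\Xi$. ∎

*Proof of Theorems 1 and 3.* Apply Lemma 12 with $Q=\hat p$ and take expectations. The complement of $\mathcal G$ contributes $O(1/n)$. For Theorem 1, let $Q_0$ be a best approximation of $p$ in $\mathcal Q$.

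For the truncated class in Theorem 3, let $Q_0$ be the truncation of $p$ at level $j_*$. For $q_g=\infty$, let $Q_0$ have the coefficients of $p$ up to level $j_*$ and those of $\hat p$ above it. This density belongs to $\mathcal P$, because each level is constrained separately.

In both cases, $\hat p-Q_0$ has no level above $j_*$. Also $\|Q_0-p\|_{-1}\lesssim r_*$, by (1) and $p_g\ge2$. ∎

## Appendix E: Proof of the Lower Bounds

*Proof of Theorem 2.* For a large constant $M$, choose $j_0$ such that

$$\gamma:=2^{-j_0(\sigma+1)}\asymp\varepsilon^{1+\sigma/2}(\log n)^{-M}.$$

Take the density that spends its whole budget at this level:

$$p=1+L\,2^{-j_0(\sigma+D/2)}\sum_{\lambda\in\Lambda_{j_0}}\psi_\lambda .$$

It satisfies (B) with $\eta\asymp2^{-j_0\sigma}$. The powers of $\log n$ in Theorem 5 do not depend on $M$.

Put $\xi=(\varepsilon2^{j_0})^{D/2-1}$. Up to logarithms,

$$\eta=\varepsilon^{\sigma(\sigma+2)/(2\sigma+2)},\qquad \xi=\varepsilon^{\sigma(D-2)/(4\sigma+4)} .$$

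Since $D>2\sigma+4$, both exponents exceed $\sigma/2$.

Call a quantity *negligible* if it is $O(\varepsilon^{1+\sigma}n^{-c})$ for some $c>0$. Then $\varepsilon\eta^2$ and $\gamma(\eta+\xi)$ are negligible. By (1) and (4), if $\|h\|_W\lesssim\gamma$, then the levels $j\le j_0$ of $h$ make a negligible contribution to $\langle f,h\rangle$.

*Step 1: the gain from fitting noise.* Since $p$ is bounded and $P_n$ has $n$ atoms, $F(p)\ge c_0\varepsilon$. Choose $j_1$ such that $2^{-j_1}$ is comparable to a sufficiently small multiple of $\varepsilon$. Let $h_0$ be the part of $P_n-p$ on the levels $j_0<j\le j_1$.

By Bernstein's inequality, with probability tending to one, all coefficients of $P_n-p$ up to level $j_1$ are $\preceq n^{-1/2}$. Then $|h_0|_{j,\infty}\preceq1$ for all $j$. The levels of $P_n-p$ up to $j_0$ have $W$-norm $\preceq\varepsilon\xi$, and those above $j_1$ have $W$-norm $O(2^{-j_1})$.

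Hence $F(p+h_0)\le F(p)/2$. Inequality (2) with $t=0$ now gives

$$\langle f,h_0\rangle\le-c_0\varepsilon/4.\tag{17}$$

Let $\Gamma$ be the maximum of $-\langle f,h\rangle$ over all $h$ of Besov norm at most $L$ having only levels above $j_0$. Let $h_*$ attain it. Since $h_0$ has Besov norm $\preceq\varepsilon^{-\sigma}$, (17) gives $\Gamma\succeq\varepsilon^{1+\sigma}$, with a power of $\log n$ independent of $M$.

*Step 2: a competitor that ignores the signal.* The density $Q_1=1+h_*$ belongs to $\mathcal P$. It satisfies $\|Q_1-p\|_{-1}\lesssim\gamma$ and $\|Q_1-p\|_2\lesssim\eta$. Moreover, $\langle f,p-1\rangle$ is negligible. For $M$ large, $K\gamma^2/\varepsilon=o(\Gamma)$. So (3) gives

$$F(Q_1)-F(p)\le-\Gamma+o(\Gamma).$$

*Step 3: accurate densities do worse.* Let $Q\in\mathcal P$ satisfy $\|Q-p\|_W\le c_1\gamma$. By (1),

$$2^{j_0\sigma}|Q|_{j_0,p_g}\ge2^{j_0\sigma}|Q|_{j_0,1}\ge L-Cc_1 .$$

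Because $q_g<\infty$, for small $c_1$ the levels of $Q$ above $j_0$ have Besov norm at most $L/2$. Inequality (2) with $t=0$ gives

$$F(Q)-F(p)\ge-\Gamma/2-o(\Gamma).$$

So no such $Q$ is a minimizer, and $W_1(\hat p,p)>c_1\gamma\succeq n^{-\alpha_0}$. ∎

*Proof of Corollary 4.* Let $p_g=\infty$. Then $\alpha_1\ge\alpha_*$ for $\sigma\le D/(D-2)$, and $\alpha_1\ge\alpha_0$ for $1\le\sigma\le2-4/D$. The first two rows follow from Theorems 1–3 and the minimax lower bound.

For small $L$, the Lipschitz class is contained in a class $\mathcal P$ with $\sigma=1$ and $p_g=q_g=\infty$. Theorem 1 gives the upper bound $n^{-3/(2D)}$. For $D=6$, this is the minimax rate.

For $D>6$, we adapt the preceding proof with $\sigma=1$. Let $p-1$ be the mean-zero triangular wave in $x_1$ with period $2^{-j_0}$ and slopes $\pm L$. Condition (B) and (17) still hold. We have $\|p-1\|_{-1}\lesssim\gamma$. Since $\nabla^2p$ is a measure of total variation $O(2^{j_0})$, we also have $|p|_{j,1}\lesssim2^{j_0-2j}$. By (4),

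$$|\langle f,p-1\rangle|\preceq\gamma(\eta+\xi)+2^{j_0}\varepsilon^3,$$

which is negligible.

Since $\operatorname{Lip}(h_0)\preceq1/\varepsilon$, the density $Q_1=1+\theta\varepsilon h_0$ lies in the class for some $\theta\succeq1$ independent of $M$. By (3) and (17), for $M$ large,

$$F(Q_1)-F(p)\le-c_0\theta\varepsilon^2/8 .$$

Now let $\tau=(\log n)^{-M}$, and suppose $Q=p+h$ is in the class with $\|h\|_W\le\tau^3\gamma$. Let $V$ be a mollification of $\nabla p$ at scale $\tau2^{-j_0}$. Then $\|\nabla p-V\|_1\lesssim\tau$ and $\operatorname{Lip}(\operatorname{div}V)\lesssim1/(\tau^2\gamma)$. Since $|\nabla Q|\le L=|\nabla p|$ almost everywhere,

$$\|\nabla h\|_2^2\le-2\int\nabla p\cdot\nabla h\lesssim\tau+|\langle\operatorname{div}V,h\rangle|\lesssim\tau .$$

Thus $|h|_{j,1}\lesssim2^{-j}\sqrt\tau$. By (4), $|\langle f,h\rangle|\preceq\sqrt\tau\,\varepsilon^2$, up to a negligible term. For $M$ large, (2) gives $F(Q)-F(p)\ge-o(\theta\varepsilon^2)$, so $F(Q)>F(Q_1)$.

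Hence, with probability tending to one, $W_1(\hat p,p)>\tau^3\gamma\succeq n^{-3/(2D)}$. ∎
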